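\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill
  \rule{0.5em}{0.5em} \medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\dom}{\mathfrak{d}}
\DeclareMathOperator{\basic}{basic}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Basic Families for Compact, Metrizable\\ and Lindel\"of Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\basic(X)$ be the least size of a family $\Phi\subseteq C(X)$ such that each continuous real function on $X$ is a finite sum of functions $g\circ\phi$, with $\phi\in\Phi$ and $g\in C(\R)$. We compute $\basic(X)$, in ZFC, for all paracompact $q$-spaces, and so for all compact spaces and all metrizable spaces. If such an $X$ is locally compact, $\sigma$-compact and finite dimensional, then $\basic(X)$ is finite when $X$ is metrizable, and is $\cof([w(X)]^{\aleph_0},\subseteq)$ when it is not. In every other case $\basic(X)=|C(X)|$. No such theorem is provable for Lindel\"of spaces: consistently, there is a countable space with $w(X)=\aleph_1$, $\basic(X)=\aleph_2$ and $|C(X)|=\aleph_3$. These results answer the three questions posed by Feng and Gartside.
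\end{abstract}

\section{Introduction}

Hilbert's 13th Problem concerns the reduction of continuous functions of several variables to functions of fewer. Kolmogorov \cite{Kol} found that on the cube $[0,1]^n$ one can fix $2n+1$ continuous functions $\phi_i$ in advance, and then obtain every continuous function as $\sum_i g_i\circ\phi_i$ by varying only the $g_i\in C(\R)$. Ostrand \cite{Ost} extended this to compact metric spaces of dimension $n$, and Sternfeld \cite{St} made a systematic study of families with this property.

Call $\Phi\subseteq C(X)$ {\bf basic} if each $f\in C(X)$ is a finite sum of functions $g\circ\phi$, where $\phi\in\Phi$ and $g\in C(\R)$, and let $\basic(X)$ be the least size of a basic family. (Spaces are nonempty and Tychonoff, $w(X)$ is the weight of $X$, and $\dim X$ is its covering dimension, defined by finite cozero covers. We abbreviate $\cof([\kappa]^{\aleph_0},\subseteq)$ to $\cov(\kappa)$, and write $\ctm$ for the continuum and $\dom$ for the dominating number.) The spaces with $\basic(X)$ countable are known.

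\begin{theorem}[Gartside and Feng, \cite{GF}]\label{finite}
A space with a countable basic family is locally compact, finite dimensional and separable metrizable. Conversely, a locally compact separable metrizable space of dimension $\le n$ has a basic family of size $\le 2n+1$.
\end{theorem}

In \cite{FG}, Feng and Gartside proved that $\basic(X)=\ctm$ for all the remaining separable metrizable spaces. For compact $K$ they showed that $\basic(K)=w(K)^{\aleph_0}$ if $K$ is infinite dimensional, and that $\basic(K)\le\cov(w(K))$ if $K$ is finite dimensional and not metrizable. For the matching lower bound they assumed either that $w(K)$ has uncountable cofinality, or that $K$ has a discrete subset of size $w(K)$. They left three questions, on which we know of no later work. Does the lower bound hold for all compact spaces? Do the results for compact spaces extend to locally compact Lindel\"of spaces, or to all Lindel\"of spaces? And if $D(\kappa)$ is the discrete space of size $\kappa$, is $\basic(D(\aleph_1))$ equal to $\aleph_1$, or to $\ctm$?

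We give one theorem which covers both compact and metrizable spaces. Following Michael \cite{Mi}, a point is a {\sl $q$-point} if it has neighborhoods $U_0,U_1,\ldots$ such that every sequence $(x_k)_k$ with $x_k\in U_k$ has a cluster point. A {\sl $q$-space} is a space all of whose points are $q$-points. First countable spaces, locally compact spaces and \v{C}ech-complete spaces are $q$-spaces. We prove (Theorem~\ref{main}) that for every paracompact $q$-space $X$:
\begin{itemize}
\item[either] $X$ is locally compact, $\sigma$-compact and finite dimensional, and $\basic(X)$ is finite or equals $\cov(w(X))$, according as $X$ is metrizable or not,
\item[or] $X$ lacks one of these three properties, and $\basic(X)=|C(X)|$.
\end{itemize}
So the compact dichotomy needs no extra hypothesis, and it holds for locally compact Lindel\"of spaces. Separability can be dropped from the metrizable dichotomy, and $\basic(D(\kappa))=2^\kappa$ for all uncountable $\kappa$. Much of this is true of arbitrary spaces (Theorem~\ref{general}). For example, $\basic(X)=|C(X)|$ whenever $X$ is infinite dimensional. The main tool is Proposition~\ref{absorb}: if a basic family has fewer than $\ctm$ members, then any countably many bounded functions factor through one finite subfamily.

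It is natural to hope that every space, or at least every Lindel\"of space, has $\basic(X)$ finite, or $\cov(w(X))$, or $|C(X)|$. We show that this is independent of ZFC (Theorem~\ref{indep}). It is true for all spaces if $\ctm\le\aleph_2$, and it can fail for a countable space when $\ctm=\aleph_3$. No large cardinals are needed.

One point in \cite{FG} needs adjusting. Its treatment of weights of uncountable cofinality uses the identity $\cov(\kappa)=\kappa$ for such $\kappa$. This can fail, relative to large cardinals: in Magidor's model \cite{Mag} we have $\cov(\aleph_{\omega+1})\ge\cov(\aleph_\omega)>\aleph_{\omega+1}$. The value of $\basic(K)$ for finite dimensional, non-metrizable compact $K$ is always $\cov(w(K))$, but it need not be $w(K)$, even when $w(K)$ is regular.

\section{Arbitrary Spaces}

Standard facts of general topology are taken from \cite{En}. We also use the equality $|C(X)|=w(\beta X)^{\aleph_0}$ for infinite $X$ (see \cite{CH}), which gives $|C(X)|\ge w(X)^{\aleph_0}$. The observations in the first lemma are essentially in \cite{FG}.

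\begin{lemma}\label{easy}
Let $X$ be a space.
\begin{itemize}
\item[(a)] $w(X)\le\basic(X)\cdot\aleph_0$.
\item[(b)] If $Y$ is $C$-embedded in $X$ then $\basic(Y)\le\basic(X)$.
\item[(c)] Either $\basic(X)=|C(X)|$, or $\basic(X)<\ctm=|C(X)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Every member of $C(X)$ is continuous in the weak topology generated by a basic family. So that topology is the topology of $X$, which gives (a). For (b), restrict a basic family to $Y$. For (c), note that $C(X)$ is itself basic, and that counting representations gives $\ctm\le|C(X)|\le\basic(X)\cdot\ctm$.
\end{proof}

A subset $B$ of $X$ is {\sl bounded} if every member of $C(X)$ is bounded on $B$.

\begin{theorem}\label{general}
Each of the following conditions implies that $\basic(X)=|C(X)|$:
\begin{itemize}
\item[(1)] $X$ is infinite dimensional;
\item[(2)] some $q$-point of $X$ has no bounded neighborhood;
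\item[(3)] $X$ has an uncountable $C$-embedded discrete subspace.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{easy}(c) it is enough to show that $\basic(X)\ge\ctm$. Under (1) this is Proposition~\ref{dimension}, and under (2) it is Proposition~\ref{qpoint}. Under (3), $X$ contains a $C$-embedded copy of $D(\aleph_1)$, and we apply Lemma~\ref{easy}(b) and Proposition~\ref{discrete}.
\end{proof}

\paragraph{Small Families}
Write $C^*(X)$ for the Banach space of bounded continuous functions on $X$. For a continuous map $\phi:X\to\R^n$ put
\[ L(\phi)=\{g\circ\phi : g\in C(\R^n)\}. \]
Given $\Phi\subseteq C(X)$, let $\Phi^{<\omega}$ be the set of maps $(\phi_1,\ldots,\phi_n):X\to\R^n$, where $n\ge1$ and each $\phi_i\in\Phi$. If $\Phi$ is basic, then the sets $L(\phi)$, for $\phi\in\Phi^{<\omega}$, cover $C(X)$.

Call $\Phi$ {\sl small} if $|\Phi|<\ctm$. In that case $|\Phi^{<\omega}|\cdot\aleph_0<\ctm$, so every map from a set of size $\ctm$ into $\Phi^{<\omega}\times\omega$ has an uncountable fiber.

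\begin{lemma}\label{Lphi}
Let $\phi:X\to\R^n$ be continuous.
\begin{itemize}
\item[(a)] $L(\phi)\cap C^*(X)$ is a closed linear subspace of $C^*(X)$.
\item[(b)] If $\phi$ is bounded on $B\subseteq X$, then the restrictions to $B$ of the members of $L(\phi)$ are bounded, and form a separable set in the supremum norm.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), suppose that $g_k\circ\phi\to f$ uniformly. Then $(g_k)_k$ is uniformly Cauchy on $\overline{\phi(X)}$. Its limit there extends to some $g\in C(\R^n)$, and $f=g\circ\phi$. In (b), the set of restrictions is isometric to $C(\overline{\phi(B)})$, and $\overline{\phi(B)}$ is compact metrizable.
\end{proof}

The power series in the next proof is the device by which Klee \cite{Klee} constructed overcomplete sets in separable Banach spaces.

\begin{prop}\label{absorb}
Let $\Phi$ be a small basic family for $X$. Then every countable subset of $C^*(X)$ is contained in $L(\phi)$ for a single $\phi\in\Phi^{<\omega}$.
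\end{prop}

\begin{proof}
List the set as $f_0,f_1,\ldots$. After rescaling, we may assume that $\|f_k\|\le1$. For $t\in[0,1/2]$ let $h_t=\sum_k t^kf_k\in C^*(X)$. As $\Phi$ is small, there is a $\phi\in\Phi^{<\omega}$ for which $T=\{t\in[0,1/2]: h_t\in L(\phi)\}$ is uncountable.

Let $\mu$ be any bounded linear functional on $C^*(X)$ which vanishes on $L(\phi)\cap C^*(X)$. The power series $\sum_k\mu(f_k)t^k$ has bounded coefficients, so it defines an analytic function on $(-1,1)$. This function equals $\mu(h_t)=0$ at each $t\in T$, and $T$ has an accumulation point in $[0,1/2]$. Hence $\mu(f_k)=0$ for all $k$. By Lemma~\ref{Lphi}(a) and the Hahn--Banach Theorem, every $f_k$ is in $L(\phi)$.
\end{proof}

\paragraph{Dimension}

\begin{prop}\label{dimension}
A space with a small basic family is finite dimensional.
\end{prop}

\begin{proof}
Suppose that $X$ has a small basic family and is infinite dimensional. For each $n$ choose a finite cozero cover $\{U_{n,j}\}_j$ of $X$ which has no finite cozero refinement of order $\le n$. Pick $u_{n,j}\in C^*(X)$ with cozero set $U_{n,j}$. By Proposition~\ref{absorb}, there are an $m$ and a continuous $\phi:X\to\R^m$ such that all the $u_{n,j}$ are in $L(\phi)$.

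Write $u_{m,j}=g_j\circ\phi$. The cozero sets of the $g_j$ trace a finite open cover on the metrizable space $\phi(X)\subseteq\R^m$. Since $\dim\phi(X)\le m$, this cover has a finite open refinement of order $\le m$. Its preimage under $\phi$ is a finite cozero refinement of $\{U_{m,j}\}_j$ of order $\le m$, a contradiction.
\end{proof}

\paragraph{Bounded Neighborhoods}
The next argument adapts the treatment of the metric fan in \cite{FG}. Thanks to Proposition~\ref{absorb}, no copy of the fan has to be found.

\begin{prop}\label{qpoint}
If $X$ has a small basic family, then every $q$-point of $X$ has a bounded neighborhood.
\end{prop}

\begin{proof}
Let $\Phi$ be a small basic family, and let $U_0,U_1,\ldots$ witness that $x$ is a $q$-point. Each continuous $\phi:X\to\R^n$ is bounded on some $U_k$. Otherwise we could pick $x_k\in U_k$ with $\|\phi(x_k)\|\ge k$, and this sequence would have no cluster point.

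Suppose that no $U_k$ is bounded. For each $k$ choose $h_k\in C(X)$ and points $x_{k,m}\in U_k$ such that $h_k(x_{k,m+1})\ge h_k(x_{k,m})+1$ for all $m$. Given $r\in2^\omega$, compose $h_k$ with a suitable map $\R\to[0,1]$ to get $f_{k,r}\in C^*(X)$ such that $f_{k,r}(x_{k,m})=r(m)$ for all $m$.

For each $r$, Proposition~\ref{absorb} gives $\phi_r\in\Phi^{<\omega}$ with $\{f_{k,r}:k\in\omega\}\subseteq L(\phi_r)$. Choose $k_r$ so that $\phi_r$ is bounded on $U_{k_r}$. For uncountably many $r$ the pair $(\phi_r,k_r)$ takes the same value, say $(\phi,k)$. The corresponding functions $f_{k,r}$ lie in $L(\phi)$, and their restrictions to $U_k$ are at pairwise distance $\ge1$. This contradicts Lemma~\ref{Lphi}(b).
\end{proof}

\paragraph{The Discrete Case}
Here we diagonalize, in the manner of Sierpi\'nski and Zygmund \cite{SZ}. The recursion has only $\omega_1$ steps, however large the family is, because each step defeats many maps at once.

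\begin{prop}\label{discrete}
The space $D(\aleph_1)$ has no small basic family.
\end{prop}

\begin{proof}
Let $\Phi$ be a small family of real functions on $\omega_1$. We define $f:\omega_1\to\R$ by recursion. Suppose that $f$ is defined below $\beta$. For each $\phi\in\Phi^{<\omega}$ such that $\phi(\beta)$ is in the closure of $\{\phi(\alpha):\alpha<\beta\}$, fix a sequence of ordinals $\alpha_j<\beta$ with $\phi(\alpha_j)\to\phi(\beta)$. If $\lim_j f(\alpha_j)$ exists, declare this number forbidden at $\beta$. Fewer than $\ctm$ numbers are forbidden at $\beta$. Let $f(\beta)$ be any other real number.

Suppose that $f=g\circ\phi$, where $\phi\in\Phi^{<\omega}$ and $g$ is continuous. The range of $\phi$ is separable, so for some $\beta<\omega_1$ the set $\{\phi(\alpha):\alpha<\beta\}$ is dense in it. For the sequence fixed for $\phi$ at stage $\beta$ we have
\[ f(\alpha_j)=g(\phi(\alpha_j))\longrightarrow g(\phi(\beta))=f(\beta). \]
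So $f(\beta)$ was forbidden at $\beta$, a contradiction. Hence $\Phi$ is not basic.
\end{proof}

\section{Paracompact $q$-Spaces}

Recall that for an infinite compact space $K$, the Banach space $C(K)$ has density $w(K)$. We start with the lower bound.

\begin{prop}\label{lower}
Let $K_0,K_1,\ldots$ be compact subspaces of a space $X$, and suppose that $\kappa=\sup_m w(K_m)$ is uncountable. Then $\basic(X)\ge\cov(\kappa)$.
\end{prop}

\begin{proof}
We have $|C(X)|\ge\kappa^{\aleph_0}\ge\cov(\kappa)$. So by Lemma~\ref{easy}(c) we need only show that every small basic family $\Phi$ has size at least $\cov(\kappa)$.

For each $m$ and $j$, take a maximal subset of $C(K_m)$ whose members are at pairwise distance $\ge2^{-j}$. Choose one extension in $C^*(X)$ of each of its members, and let $F_{m,j}$ be the set of these extensions. By maximality, the restrictions to $K_m$ of the members of $\bigcup_jF_{m,j}$ are dense in $C(K_m)$. Hence $F=\bigcup_{m,j}F_{m,j}$ has size at least $\kappa$.

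Each $\phi\in\Phi^{<\omega}$ is bounded on every $K_m$. So by Lemma~\ref{Lphi}(b) every $F_{m,j}\cap L(\phi)$ is countable, and therefore $F\cap L(\phi)$ is countable. By Proposition~\ref{absorb}, every countable subset of $F$ is contained in one of the sets $F\cap L(\phi)$. Thus $\cov(\kappa)\le|\Phi^{<\omega}|\le|\Phi|\cdot\aleph_0$. As $\cov(\kappa)$ is uncountable, $\cov(\kappa)\le|\Phi|$.
\end{proof}

For compact spaces the upper bound is due to Feng and Gartside \cite{FG}. Like them we pass to metrizable quotients, but we must also handle unbounded functions. We use Marde\v{s}i\'c's Factorization Theorem \cite{Mar}: every continuous map from a compact space $K$ into a compact metrizable space factors continuously through a continuous surjection $q:K\to M$, where $M$ is compact metrizable and $\dim M\le\dim K$.

\begin{prop}\label{upper}
Let $X$ be locally compact and $\sigma$-compact, with $\dim X\le n$ and with uncountable weight $\kappa$. Then $\basic(X)\le\cov(\kappa)$.
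\end{prop}

\begin{proof}
Let $K=X\cup\{\infty\}$ be the one point compactification of $X$, with $\infty$ isolated if $X$ is compact. Then $w(K)=\kappa$, and $\dim K\le n$ by the Countable Sum Theorem. As $X$ is $\sigma$-compact, there is a continuous $e:K\to[0,1]$ which vanishes exactly at $\infty$. Fix a dense set $\{e_\alpha:\alpha<\kappa\}$ in $C(K)$, and a cofinal family $\mathcal S\subseteq[\kappa]^{\aleph_0}$ of size $\cov(\kappa)$.

For $S\in\mathcal S$, apply the Factorization Theorem to the diagonal product of $e$ and the $e_\alpha$ with $\alpha\in S$. We get a surjection $q_S:K\to M_S$, with $M_S$ compact metrizable of dimension $\le n$, such that
\[ E_S=\{g\circ q_S: g\in C(M_S)\} \]
contains $e$ and these $e_\alpha$. Note that $E_S$ is closed in $C(K)$. If $e=\bar e\circ q_S$, then $Y_S=q_S(X)$ is the cozero set of $\bar e$. So $Y_S$ is locally compact, separable metrizable and of dimension $\le n$. By Theorem~\ref{finite} it has a finite basic family $\Psi_S$. Put
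\[ \Phi=\{\psi\circ(q_S\restriction X): S\in\mathcal S,\ \psi\in\Psi_S\}, \]
so that $|\Phi|\le\cov(\kappa)$.

To see that $\Phi$ is basic, take $f\in C(X)$. The functions
\[ f_0=\frac{ef}{1+|f|}\qquad\text{and}\qquad f_1=\frac{e}{1+|f|} \]
are bounded in absolute value by $e$. So they extend continuously over $K$, with value $0$ at $\infty$. Each is the limit of a sequence of the $e_\alpha$, and hence both belong to $E_S$ for some $S\in\mathcal S$. Write $f_i=g_i\circ q_S$. Then $g_1>0$ on $Y_S$, and $f=(g_0/g_1)\circ q_S$ on $X$. Represent $g_0/g_1\in C(Y_S)$ by means of $\Psi_S$ and compose with $q_S$. This represents $f$ by means of $\Phi$.
\end{proof}

These two bounds and Theorem~\ref{general} yield our main result.

\begin{theorem}\label{main}
Let $X$ be a paracompact $q$-space.
\begin{itemize}
\item[(a)] If $X$ is locally compact, $\sigma$-compact, finite dimensional and metrizable, then $\basic(X)$ is finite.
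\item[(b)] If $X$ is locally compact, $\sigma$-compact and finite dimensional, but not metrizable, then $\basic(X)=\cov(w(X))$.
\item[(c)] In every other case, $\basic(X)=|C(X)|$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is in Theorem~\ref{finite}. In (b) the weight is uncountable, and Proposition~\ref{upper} gives the upper bound. Choose compact sets $K_m$ whose interiors cover $X$. Then $\sup_m w(K_m)=w(X)$, and Proposition~\ref{lower} gives the lower bound.

For (c), suppose that $\basic(X)\ne|C(X)|$, so that all three conditions of Theorem~\ref{general} fail. Then $X$ is finite dimensional, and each point has a bounded neighborhood. The closure of this neighborhood is bounded, and is $C$-embedded because $X$ is normal. So it is pseudocompact and paracompact, and hence compact. Thus $X$ is locally compact.

A locally compact paracompact space is a topological sum of nonempty $\sigma$-compact spaces. Picking one point from each summand gives a $C$-embedded discrete subspace. So there are only countably many summands, and $X$ is $\sigma$-compact. Therefore $X$ falls under (a) or (b).
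\end{proof}

If $X$ is infinite and Lindel\"of then $|C(X)|=w(X)^{\aleph_0}$. For the upper bound, note that a function $f$ is determined by the sets $\{f>r\}$ with $r$ rational, and each of these is a countable union of members of a fixed base.

\begin{cor}\label{compact}
If $X$ is a non-metrizable compact space, or more generally a non-metrizable locally compact Lindel\"of space, then
\begin{itemize}
\item[either] $X$ is finite dimensional, and $\basic(X)=\cov(w(X))$,
\item[or] $X$ is infinite dimensional, and $\basic(X)=w(X)^{\aleph_0}$.
\end{itemize}
\end{cor}

If $X$ is infinite and metrizable then $|C(X)|=2^{w(X)}$. Indeed, $X$ has a dense set of size $w(X)$, and also $w(X)$ pairwise disjoint nonempty open sets (see \cite{Ho}). Distinct proper unions $U$ of these open sets give distinct functions $d(\cdot,X\setminus U)$.

\begin{cor}\label{metric}
If $X$ is metrizable, then
\begin{itemize}
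\item[either] $X$ is separable, locally compact and finite dimensional, and $\basic(X)$ is finite,
\item[or] $\basic(X)=2^{w(X)}$.
\end{itemize}
In particular, $\basic(D(\kappa))=2^\kappa$ for every uncountable $\kappa$.
\end{cor}

Thus $\basic(D(\aleph_1))$ is never $\aleph_1$, and it is $\ctm$ exactly when $2^{\aleph_0}=2^{\aleph_1}$.

Pseudocompact spaces are covered as well. For these, restriction identifies $C(\beta X)$ with $C(X)$, and respects sums and compositions, so $\basic(X)=\basic(\beta X)$. For example, the first countable space $[0,\omega_1)$ has $\basic([0,\omega_1))=\aleph_1$, although it is not $\sigma$-compact. If the Continuum Hypothesis (CH) fails, this shows that paracompactness cannot be omitted from Theorem~\ref{main}.

\section{Lindel\"of Spaces}

By Theorem~\ref{general}, the infinite dimensional half of Corollary~\ref{compact} is true for all Lindel\"of spaces. The other half is equivalent to CH.

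\begin{prop}\label{CH}
CH holds if and only if $\basic(X)=\cov(w(X))$ for every finite dimensional Lindel\"of space $X$ of uncountable weight.
\end{prop}

\begin{proof}
Assume CH, and let $X$ be Lindel\"of of uncountable weight $\kappa$. By Lemma~\ref{easy}(a) we have $\basic(X)\ge\ctm$. Hence
\[ \basic(X)=|C(X)|=\kappa^{\aleph_0}=\cov(\kappa)\cdot\ctm=\cov(\kappa). \]
For the converse, let $X=\mathbb Q\oplus[0,\omega_1]$. This is a zero dimensional Lindel\"of $q$-space of weight $\aleph_1$, and it is not locally compact. So $\basic(X)=\ctm$ by Theorem~\ref{main}, while $\cov(w(X))=\aleph_1$.
\end{proof}

The last example still takes one of the values listed in Theorem~\ref{main}. We now show that even the list of values can change.

\begin{theorem}\label{indep}
\
\begin{itemize}
\item[(a)] If $\ctm\le\aleph_2$ then, for every space $X$, $\basic(X)$ is finite, or $\cov(w(X))$, or $|C(X)|$.
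\item[(b)] If ZFC is consistent, then so is the existence of a countable space $X$ with
\[ w(X)=\cov(w(X))=\aleph_1,\qquad \basic(X)=\aleph_2,\qquad |C(X)|=\aleph_3. \]
\end{itemize}
\end{theorem}

\begin{proof}
For (a), suppose that $\basic(X)$ is infinite and is not $|C(X)|$. By Lemma~\ref{easy}(c) and Theorem~\ref{finite}, $\basic(X)=\aleph_1$. So $w(X)\le\aleph_1$. By Theorem~\ref{main}, $X$ is not metrizable. Therefore $w(X)=\aleph_1=\cov(w(X))$.

For (b), take the space of Proposition~\ref{example} in the model of Proposition~\ref{model}. As the space is countable, it carries exactly $\ctm$ continuous functions.
\end{proof}

\paragraph{A Countable Space}
Let $\U$ be a nonprincipal ultrafilter on $\omega$. Its character $\chi(\U)$, the least size of a base, is uncountable. Recall that $\U$ is a {\sl P-point} if, given countably many members of $\U$, some member of $\U$ is almost contained in each of them.

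Let $Y=\{(k,m)\in\omega\times\omega:k<m\}\cup\{\infty\}$. The pairs are isolated, and the basic neighborhoods of $\infty$ are the clopen sets
\[ V_A=\{(k,m)\in Y:k,m\in A\}\cup\{\infty\}\qquad(A\in\U). \]
Let $X_\U=Y\times\omega$, where $\omega$ is discrete. This is a countable zero dimensional space.

\begin{prop}\label{example}
If $\U$ is a P-point, then $w(X_\U)=\chi(\U)$ and $\basic(X_\U)=\max(\chi(\U),\dom)$.
\end{prop}

\begin{proof}
For $A,B\in\U$ we have $V_A\subseteq V_B$ if and only if $A\subseteq B$. So $w(X_\U)=\chi(\U)$, and $\basic(X_\U)\ge\chi(\U)$ by Lemma~\ref{easy}(a).

Next we show that every basic family $\Phi$ has size at least $\dom$. For $\phi\in\Phi^{<\omega}$ and $n\in\omega$, choose $A_{\phi,n}\in\U$ such that $\phi$ is bounded on $V_{A_{\phi,n}}\times\{n\}$. Put $d_\phi(n)=\min A_{\phi,n}$. Given $h\in\omega^\omega$, let $f_h((k,m),n)=m$ if $k\le h(n)$, and let $f_h$ be $0$ at all other points. Then $f_h$ vanishes near each point $(\infty,n)$, so it is continuous. Take $\phi\in\Phi^{<\omega}$ with $f_h\in L(\phi)$. Then $f_h$ is bounded on each $V_{A_{\phi,n}}\times\{n\}$, which forces $d_\phi(n)>h(n)$ for all $n$. So the $d_\phi$ form a dominating family, and $|\Phi|\ge\dom$.

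For the upper bound, say that $A\in\U$ is {\sl good} for $f\in C(Y)$ if
\begin{itemize}
\item[(i)] for each $k\in A$, the values $f(k,m)$ converge to a real number $\ell_k$ as $m\to\infty$ in $A$, and
\item[(ii)] $\sup\{|f(k,m)-f(\infty)|:m\in A,\ m>k\}\to0$ as $k\to\infty$ in $A$.
\end{itemize}
Any member of $\U$ contained in a good set is good.

Every $f\in C(Y)$ has a good set. To see this, choose $A_j\in\U$ with $|f-f(\infty)|<2^{-j}$ on $V_{A_j}$. For $k\in A_0$, the sequence $f(k,\cdot)$ is bounded on a member of $\U$, so it has a $\U$-limit $\ell_k$. Since $\U$ is a P-point, there is an $A\in\U$, contained in $A_0$, which is almost contained in every $A_j$ and in every set $\{m>k:|f(k,m)-\ell_k|<2^{-j}\}$. This $A$ is good for $f$.

For $A\in\U$ define $\psi_A:V_A\to[0,3/2]$ by $\psi_A(\infty)=0$ and $\psi_A(k,m)=2^{-k}(1+2^{-m})$. This map is continuous and injective. The closure of its range is obtained by adding the points $2^{-k}$ for $k\in A$. If $A$ is good for $f$, then (i) and (ii) show that $f\circ\psi_A^{-1}$ extends continuously to this closure, with value $\ell_k$ at $2^{-k}$.

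Fix a base $\mathcal B$ for $\U$ of size $\chi(\U)$, and a family $\mathcal D$ of size $\dom$ which is cofinal in $\omega^\omega$ under the pointwise order. For $B\in\mathcal B$ and $h\in\mathcal D$, put $B_n=\{k\in B:k\ge h(n)\}$. Define $\phi_{B,h}\in C(X_\U)$ by
\[ \phi_{B,h}(y,n)=2n+\psi_{B_n}(y)\qquad\text{for }y\in V_{B_n}, \]
and by sending the remaining points injectively into the negative integers.

Take any $f\in C(X_\U)$, and let $G_n$ be good for $f(\cdot,n)$. Choose $B\in\mathcal B$ almost contained in every $G_n$. Then choose $h\in\mathcal D$ so large that $B_n\subseteq G_n$ for all $n$. Each $B_n$ is good for $f(\cdot,n)$, so $f\circ\phi_{B,h}^{-1}$ extends continuously to the closure of the range of $\phi_{B,h}$, and from there to some $g\in C(\R)$. Thus $f=g\circ\phi_{B,h}$. So the $\phi_{B,h}$ form a basic family, of size at most $\max(\chi(\U),\dom)$.
\end{proof}

\paragraph{The Model}
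We combine two published results. The first is the construction of Blass and Shelah \cite{BS}. Assume GCH, and let $\nu<\delta$ be uncountable regular cardinals. Then some ccc poset forces that $\dom=\delta$, and that there is a nonprincipal ultrafilter generated, modulo finite sets, by a $\subseteq^*$-decreasing sequence of length $\nu$.

The second is the submodel method of Goldstern, Kellner, Mej\'ia and Shelah \cite[Section~1]{GKMS}. Let $\mathbb P$ be ccc, let $\theta$ be a sufficiently large regular cardinal, and let $N\prec H(\theta)$ be closed under countable sequences, with $\mathbb P\in N$. Then $\mathbb P\cap N$ is a ccc complete subforcing of $\mathbb P$, and its nice names for reals are exactly the nice $\mathbb P$-names for reals which belong to $N$.

We also need a well known inequality. If $\lambda(\U)$ is the cofinality of the linear order $\omega^\omega/\U$, then
\[ \lambda(\U)\le\dom\le\max(\chi(\U),\lambda(\U)).\tag{$*$} \]
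The first half is clear. For the second, if $f$ is nondecreasing and $f\le g$ on $A\in\U$, then $f(n)\le g(\min\{k\in A:k\ge n\})$ for all $n$. Now let $A$ range over a base, and $g$ over a family which is cofinal modulo $\U$.

\begin{prop}\label{model}
If ZFC is consistent, then it is consistent that there is a P-point of character $\aleph_1$, while $\dom=\aleph_2$ and $\ctm=\aleph_3$.
\end{prop}

\begin{proof}
Assume GCH, and let $\mathbb P$ be the Blass--Shelah poset for $\nu=\aleph_4$ and $\delta=\aleph_5$. Let $\langle\dot s_\xi:\xi<\omega_4\rangle$ be nice names for the decreasing sequence, and let $\dot\U$ name the ultrafilter it generates. By $(*)$, it is forced that $\lambda(\dot\U)=\aleph_5$. So there are nice names $\langle\dot g_\alpha:\alpha<\omega_5\rangle$ for a sequence in $\omega^\omega$ which is forced to be strictly increasing and cofinal modulo $\dot\U$.

Using GCH, build an increasing chain $\langle M_i:i<\omega_2\rangle$ of countably closed elementary submodels of $H(\theta)$, each of size $\aleph_4$. We require that $M_0$ contains $\mathbb P$, $\dot\U$ and the two sequences of names, that $\omega_4\subseteq M_0$, and that $\sup(M_i\cap\omega_5)\in M_{i+1}$. The union $M$ is countably closed, and $M\cap\omega_5$ has a cofinal subset $E$ of order type $\omega_2$.

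Next build an increasing chain $\langle N_j:j<\omega_1\rangle$ of countably closed elementary submodels of $M$, each of size $\aleph_3$. We require that $N_0$ contains the same parameters, that $\omega_3\cup E\subseteq N_0$, and that $\sup(N_j\cap\omega_4)\in N_{j+1}$. The union $N$ is countably closed and has size $\aleph_3$. Moreover $N\cap\omega_4$ has cofinality $\omega_1$, and $N\cap\omega_5$ has cofinality $\omega_2$.

Let $G$ be $\mathbb P$-generic over $V$, and let $W=V[G\cap N]$. This is a ccc extension of $V$, and its reals are the values of the nice names in $N$. In particular, $W$ contains the sequences $\langle s_\xi:\xi\in N\cap\omega_4\rangle$ and $\langle g_\alpha:\alpha\in N\cap\omega_5\rangle$. There are at most $\aleph_3$ names in $N$, and the $g_\alpha$ with $\alpha<\omega_3$ are distinct. So $\ctm=\aleph_3$ in $W$.

Let $\dot a\in N$ be a nice name for a subset of $\omega$. By the ccc and the monotonicity of the $s_\xi$, there is one $\xi<\omega_4$ for which $\mathbb P$ forces ``$\dot s_\xi\subseteq^*\dot a$ or $\dot s_\xi\subseteq^*\omega\setminus\dot a$''. By elementarity there is such a $\xi$ in $N$. Hence, in $W$, the $s_\xi$ with $\xi\in N\cap\omega_4$ generate an ultrafilter, namely $\U'=\U\cap W$. As $N\cap\omega_4$ has cofinality $\omega_1$, $\U'$ is a P-point of character $\aleph_1$ in $W$.

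In the same way, for every nice name $\dot f\in N$ for a member of $\omega^\omega$, there is an $\alpha\in N\cap\omega_5$ for which $\mathbb P$ forces that $\dot f<\dot g_\alpha$ modulo $\dot\U$. So in $W$ the sequence $\langle g_\alpha:\alpha\in N\cap\omega_5\rangle$ is strictly increasing and cofinal modulo $\U'$. Thus $\lambda(\U')=\aleph_2$, and $(*)$ gives $\dom=\aleph_2$ in $W$.
\end{proof}

\paragraph{The Lower Bound Without Compactness}
Finally we ask whether $\basic(X)\ge\cov(w(X))$ for every space of uncountable weight. The hypothesis of part (a) below holds, for example, in every ccc extension of a model of GCH.

\begin{prop}\label{last}
\
\begin{itemize}
\item[(a)] Suppose that $\cov(\kappa)=\kappa$ for all $\kappa$ of uncountable cofinality. Then $\basic(X)\ge\cov(w(X))$ for every space $X$ of uncountable weight.
\item[(b)] The sequential fan $S_\omega$ has $\basic(S_\omega)=w(S_\omega)=\dom$.
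\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\kappa=w(X)$. As in Proposition~\ref{lower}, we need only consider a small basic family $\Phi$. By Lemma~\ref{easy}(a), $|\Phi|\ge\kappa$, which suffices if $\kappa$ has uncountable cofinality. Otherwise $\cov(\kappa)\le\cov(\kappa^+)=\kappa^+$, and we must rule out $|\Phi|=\kappa$.

If $|\Phi|=\kappa$, write $\Phi$ as an increasing union of sets $\Phi_n$ of size less than $\kappa$. No $\Phi_n$ generates the topology of $X$. So we can pick $f_n\in C^*(X)$ which is not continuous in the weak topology generated by $\Phi_n$. By Proposition~\ref{absorb}, all the $f_n$ lie in one $L(\phi)$. But $\phi\in\Phi_m^{<\omega}$ for some $m$, contradicting the choice of $f_m$.

(b) The fan is $(\omega\times\omega)\cup\{\infty\}$, where the pairs are isolated and the basic neighborhoods of $\infty$ are the sets $W_h=\{(n,m):m\ge h(n)\}\cup\{\infty\}$, for $h\in\omega^\omega$. Its weight is $\dom$, so $\basic(S_\omega)\ge\dom$.

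Take $\mathcal D$ as in Proposition~\ref{example}. For $h\in\mathcal D$, let $\phi_h$ be an injection which sends $\infty$ to $0$, the rest of $W_h$ into $\{1/j:j\ge1\}$, and all other points into the negative integers. It is continuous. Given $f\in C(S_\omega)$, choose $h\in\mathcal D$ such that $|f(n,m)-f(\infty)|<2^{-n}$ whenever $m\ge h(n)$. Since $f(n,m)\to f(\infty)$ as $m\to\infty$ for each $n$, only finitely many points of $W_h$ have $|f-f(\infty)|\ge\epsilon$, for any $\epsilon>0$. Hence $f\in L(\phi_h)$, and the $\phi_h$ form a basic family.
\end{proof}

Gartside and Gilton \cite[Section~2.2]{GG} show that, relative to a supercompact cardinal, it is consistent that $\dom=\aleph_{\omega+1}<\cov(\aleph_{\omega+1})$. In their model $\basic(S_\omega)<\cov(w(S_\omega))$. So, granted that large cardinal, the lower bound for compact spaces cannot be extended in ZFC even to countable spaces.

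\section{Open Questions}

Theorem~\ref{indep} shows that the three values of Theorem~\ref{main} need not suffice once $\ctm=\aleph_3$. We do not know whether a large continuum always produces further values.

\begin{ques}
Is it consistent with $\ctm>\aleph_2$ that, for every space $X$, $\basic(X)$ is finite, or $\cov(w(X))$, or $|C(X)|$? What if $X$ is required to be Lindel\"of?
\end{ques}

Every infinite value computed above has uncountable cofinality, and by Theorem~\ref{finite} the value $\aleph_0$ never occurs. Proposition~\ref{absorb} does not settle the general case, because it concerns only bounded functions.

\begin{ques}
Can $\basic(X)$ be an infinite cardinal of countable cofinality?
\end{ques}

\end{document}
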